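\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ID}{\mathrm{ID}^{\boxplus}(\RR)}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large\bfseries A Sharp Integrability Criterion for Freely Infinitely Divisible Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all locally bounded Borel functions $g\colon\RR\to[1,\infty)$ such that a freely infinitely divisible law integrates $g$ exactly when the large-jump part of its free L\'evy measure does. The answer is an explicit oscillation condition, and no symmetry or monotonicity is assumed. For increasing functions of $|x|$, the condition holds if and only if free convolution preserves finite $g$-moments. It therefore holds for all increasing freely submultiplicative functions, which answers a question of Kitagawa. It fails for some submultiplicative functions, so the classical moment theorem does not carry over unchanged. We also compare the one-sided tails of the law and the L\'evy measure, with constant one and a shift of order $o(r)$.
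\end{abstract}

\tableofcontents

\section{Introduction}

Much of the theory of infinitely divisible distributions consists in reading properties of a law from its L\'evy--Khintchine data. In free probability such data were introduced by Bercovici and Voiculescu \cite{BV92,BV93}. A law $\mu$ belongs to the class $\ID$ of freely infinitely divisible distributions precisely when its Voiculescu transform can be written as
\[
\phi_\mu(z)=\eta+\frac az+\int_\RR\Bigl(\frac{tz}{z-t}-t\one_{[-1,1]}(t)\Bigr)\,d\nu(t),\qquad z\in\CC^+,
\]
with $\eta\in\RR$, $a\ge0$ and a L\'evy measure $\nu$, called the free L\'evy measure of $\mu$. The Bercovici--Pata bijection $\Lambda$ \cite{BP99} matches the classical and the free law that share the triplet $(\eta,a,\nu)$.

By a \emph{weight} we mean a locally bounded Borel function $g\colon\RR\to[1,\infty)$, and we put $M_g(\xi)=\int g\,d\xi$. A weight is \emph{radially increasing} if $g(x)\le g(y)$ whenever $|x|\le|y|$. It is \emph{submultiplicative} if $g(x+y)\le Kg(x)g(y)$ for some constant $K$. For a submultiplicative weight, a classically infinitely divisible law has a finite $g$-moment if and only if its L\'evy measure integrates $g$ outside $[-1,1]$ \cite[Theorem~25.3]{Sato}. This paper concerns the corresponding free statement:
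\begin{equation*}\tag{E}\label{E}
M_g(\mu)<\infty\quad\Longleftrightarrow\quad\int_{|t|>1}g\,d\nu<\infty,\qquad\text{for every }\mu\in\ID.
\end{equation*}

Even integer moments were treated by Benaych-Georges \cite{BG06}, and logarithmic moments in \cite{KPZ}. Related inequalities for Orlicz functions of free sums appear in \cite{JSXZ}. Cabanal-Duvillard \cite{CD05} introduced \emph{freely submultiplicative} functions, those for which
\[
M_g(\mu_1\boxplus\mu_2)\le KM_g(\mu_1)M_g(\mu_2)
\]
for all probability measures $\mu_1,\mu_2$, and stated the implication $\Leftarrow$ of \eqref{E} for them.

The most general results known to us are those of Kitagawa \cite{Kit}, who considers radially increasing weights. That paper points out a gap in the proof of \cite[Theorem~V.6]{CD05}, proves the implication $\Rightarrow$ under free submultiplicativity, and proves \eqref{E} under the assumption
\begin{equation*}\tag{$\Delta$}\label{Delta}
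\sup_{r\ge0}\frac{g(r+D_g(r))}{g(r)}<\infty,\qquad D_g(r)=\Bigl(\int_0^r\frac{u}{g(u)}\,du\Bigr)^{1/2}.
\end{equation*}
It leaves open whether a radially increasing freely submultiplicative weight must satisfy \eqref{E}, and whether it must satisfy \eqref{Delta}.

Our main theorem replaces these sufficient conditions by a characterization, valid for all weights. For $x\in\RR$ and $t\ne0$, define
\begin{equation}\label{eq:Eg}
e_g(x,t)=\min\Bigl\{\frac{|x|}{\sqrt{g(t)}},\ \frac{|xt|}{|x-t|\,g(t)}\Bigr\},\qquad E_g(x)=1+\sup_{t\ne0}e_g(x,t),
\end{equation}
where the second entry of the minimum is $\infty$ if $x=t$. Roughly, $e_g(x,t)$ is the distance by which an atom of $\nu$ of mass $1/g(t)$ at $t$ can move spectrum located near $x$. Consider the condition that, for some $c\in(0,1]$ and $K<\infty$,
\begin{equation*}\tag{$\Gamma$}\label{G}
g(y)\le Kg(x)\qquad\text{whenever }|y-x|\le cE_g(x).
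\end{equation*}

\begin{theorem}\label{thm:main}
A weight $g$ satisfies \eqref{E} if and only if it satisfies \eqref{G}.
\end{theorem}

For radially increasing weights, two further properties are equivalent to these.

\begin{theorem}\label{thm:radial}
For a radially increasing weight $g$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Condition \eqref{G} holds.
\item Every $\mu\in\ID$ with $\int_{|t|>1}g\,d\nu<\infty$ has a finite $g$-moment.
\item $M_g(\mu_1\boxplus\mu_2)<\infty$ for all probability measures $\mu_1,\mu_2$ with finite $g$-moments.
\end{enumerate}
In particular, every radially increasing freely submultiplicative weight satisfies \eqref{E}.
\end{theorem}

This answers the first question of \cite{Kit} and proves the assertion of \cite[Theorem~V.6]{CD05} for increasing functions. We do not decide that assertion for non-monotone functions. The next theorem answers the second question in the negative, and shows that $2$ is the critical growth exponent for the free version of the classical theorem.

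\begin{theorem}\label{thm:examples}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a radially increasing freely submultiplicative weight that violates \eqref{Delta}.
\item Every submultiplicative weight with $\inf_{x\ne0}g(x)/x^2>0$ satisfies \eqref{G}.
\item For each $\beta\in(0,2)$, there is a radially increasing submultiplicative weight, with $g(x)=|x|^{\beta+o(1)}$ as $|x|\to\infty$, that violates \eqref{G}.
\end{enumerate}
\end{theorem}

Since $\Lambda$ preserves L\'evy measures, Theorem~\ref{thm:main} and the classical theorem have the following immediate consequence.

\begin{corollary}
Let $g$ be a submultiplicative weight. The conditions $M_g(\mu)<\infty$ and $M_g(\Lambda(\mu))<\infty$ are equivalent for all classically infinitely divisible $\mu$ if and only if $g$ satisfies \eqref{G}.
\end{corollary}

For example, finiteness of one-sided power moments is invariant under $\Lambda$, while finiteness of one-sided exponential moments is not; see Remark~\ref{rem:onesided}.

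The method also applies to tails. In \cite[Theorem~1.4]{Kit}, the tails $\mu(\{|x|>r\})$ and $\nu(\{|x|>r\})$ are compared up to dilations and a multiplicative constant. We remove both losses and separate the two half-lines. Only right tails are stated, since left tails follow by reflection. Write $\overline\xi(r)=\xi((r,\infty))$.

\begin{theorem}\label{thm:tail}
For every $\mu\in\ID$ there is a nonnegative function $\delta(r)=o(r)$ such that
\[
\overline\mu(r+\delta(r))\le\overline\nu(r)\le\overline\mu(r-\delta(r))\qquad\text{for all large }r.
\]
If $\int|x|^p\,d\mu<\infty$ with $0<p<2$, one can take $\delta(r)=o(r^{1-p/2})$. If $\mu$ has finite variance, one can take $\delta$ constant.
\end{theorem}

Building on \cite{HM13}, Chakrabarty, Chakraborty and Hazra \cite{CCH} proved $\overline\mu\sim\overline\nu$ for free regular laws with regularly varying tails. Part (i) below contains that statement.

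\begin{corollary}\label{cor:tail}
Let $\mu\in\ID$, and let $T$ be one of $\overline\mu$, $\overline\nu$, assumed positive. Then $\overline\mu(r)\sim\overline\nu(r)$ as $r\to\infty$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\lim_{\varepsilon\downarrow0}\liminf_{r\to\infty}T((1+\varepsilon)r)/T(r)=1$;
\item $\mu$ has finite variance and $T(r+1)/T(r)\to1$.
\end{enumerate}
\end{corollary}

\subsection*{Outline}
Section~\ref{sec:prelim} collects facts on stochastic order and compound free Poisson laws. In Section~\ref{sec:suff} we bound the distance between the quantiles of such a law and those of its jump measure, by opening a small gap in the latter. This gives the sufficiency of \eqref{G} and the tail results. Section~\ref{sec:nec} proves necessity and Theorem~\ref{thm:radial}. Section~\ref{sec:ex} proves Theorem~\ref{thm:examples}.

\section{Preliminaries}\label{sec:prelim}

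Operators are selfadjoint and affiliated with a finite von Neumann algebra with a faithful normal tracial state $\tau$. The law of $X$ is $\mu_X$, and $d_X(r)=\tau(\one_{(r,\infty)}(|X|))$.

\subsection{Stochastic order and quantile functions}

For a finite measure $\xi$ on $\RR$ and $0<v<\xi(\RR)$, put $Q_\xi(v)=\inf\{x:\overline\xi(x)\le v\}$. The function $Q_\xi$ is nonincreasing and carries Lebesgue measure to $\xi$. At $r=Q_\xi(v)$ one has $\xi((r,\infty))\le v\le\xi([r,\infty))$.

For probability measures, write $\alpha\preceq\alpha'$ if $\overline\alpha\le\overline{\alpha'}$, or equivalently $Q_\alpha\le Q_{\alpha'}$. This order passes to weak limits. An operator inequality $X\le Y$ implies $\mu_X\preceq\mu_Y$ \cite[Corollary~3.3]{BV93}. Realizing laws by their quantile functions in a free product, we see that $\boxplus$ is monotone for $\preceq$ in each argument. As in \cite{Kit}, the inequalities $\pm(X+Y)\le|X|+|Y|$ give
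\begin{equation}\label{eq:abs}
\tau(g(X+Y))\le2\tau(g(|X|+|Y|))
\end{equation}
for radially increasing $g$. We also use the inequality $d_{X+Y}(r+s)\le d_X(r)+d_Y(s)$ for $r,s\ge0$; see \cite{FK86}.

\subsection{Compound free Poisson laws}

For a finite measure $\lambda$ on $\RR$, put
\[
H_\lambda(z)=z+\int\frac{tz}{z-t}\,d\lambda(t),\qquad J_\lambda(z)=\int\frac{t^2}{|z-t|^2}\,d\lambda(t),
\]
so that $\Im H_\lambda(z)=(1-J_\lambda(z))\Im z$. The compound free Poisson law $\Pi_\lambda$ has Voiculescu transform $H_\lambda(z)-z$ and free L\'evy measure $\lambda|_{\RR\setminus\{0\}}$. The law $\MP_q=\Pi_{q\delta_1}$ is the Marchenko--Pastur law of rate $q$.

By \cite[Theorem~3.4]{BP99}, $\Pi_\lambda$ is the weak limit of $((1-\lambda(\RR)/n)\delta_0+\lambda/n)^{\boxplus n}$. Hence
\begin{equation}\label{eq:mono}
\Pi_\lambda\preceq\Pi_{\lambda'}\quad\text{if $\lambda'$ is obtained from $\lambda$ by moving mass to the right.}
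\end{equation}

Let $\mu\in\ID$, $R\ge1$ and $\lambda=\nu|_{\{|t|>R\}}$. Then $\mu=\mu_0\boxplus\Pi_\lambda$, where $\mu_0$ has a compactly supported L\'evy measure. By \cite{BV92}, $\mu_0$ is supported in some interval $[-b,b]$. Monotonicity of $\boxplus$ gives
\begin{equation}\label{eq:bounded}
|Q_\mu-Q_{\Pi_\lambda}|\le b.
\end{equation}

The following description of the Cauchy transform $G$ of $\Pi_\lambda$ is a special case of a known result on freely infinitely divisible laws.

\begin{theorem}[{see \cite[Section~2]{BWZ}}]\label{thm:conformal}
The function $F=1/G$ maps $\CC^+$ conformally onto $\Omega=\{z\in\CC^+:J_\lambda(z)<1\}$, with inverse $H_\lambda$. The domain $\Omega$ is the region above the graph of a continuous function $\RR\to[0,\infty)$, and $F$ extends to a homeomorphism of $\CC^+\cup\RR$ onto $\overline\Omega$. In particular, $\Re F$ is an increasing homeomorphism of $\RR$.
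\end{theorem}

The next lemma is a version, for laws, of the description of spectral gaps and of exact separation for sample covariance matrices \cite{SC95,BS99}. We include a proof because our $\lambda$ may be unbounded and may charge both half-lines.

\begin{lemma}\label{lem:sep}
If $y>0$, $y\notin\supp\lambda$ and $J_\lambda(y)<1$, then $H_\lambda(y)\notin\supp\Pi_\lambda$ and
\[
\Pi_\lambda((H_\lambda(y),\infty))=\lambda((y,\infty)).
\]
\end{lemma}

\begin{proof}
Write $H=H_\lambda$. The function $t\mapsto t/(y-t)$ is bounded on $\supp\lambda$. Near $y$, the function $H$ is analytic and real on the real axis, $J_\lambda<1$, and $H'(y)=1-J_\lambda(y)>0$. So $G=1/H^{-1}$ continues analytically across a real interval around $H(y)$, with real values there. This proves the first claim.

The ray $z=y+is$, $s>0$, lies in $\Omega$. With arguments in $(0,\pi)$, set
\begin{align*}
U(s)&=\int\arg(H(z)-x)\,d\Pi_\lambda(x),\\
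V(s)&=\arg z+\int\Bigl(\arg(z-t)-\arg z+\Im\frac t{z-t}\Bigr)\,d\lambda(t).
\end{align*}
Since $G(H(z))=1/z$, we have $U'(s)=\Re(H'(z)/z)$. The identity
\[
\frac1{z-t}-\frac1z-\frac t{(z-t)^2}=-\frac{t^2}{z(z-t)^2}
\]
shows that $V'(s)$ has the same value. As $s\to\infty$, dominated convergence gives $H(z)/z\to1$ and $U(s),V(s)\to\pi/2$. Thus $U=V$. As $s\downarrow0$, the two sides tend to $\pi\,\Pi_\lambda((H(y),\infty))$ and $\pi\lambda((y,\infty))$.
\end{proof}

\section{Integrability and tail comparison}\label{sec:suff}

This section proves the sufficiency part of Theorem~\ref{thm:main}, Theorem~\ref{thm:tail} and Corollary~\ref{cor:tail}. The idea of deriving integrability from a bound on quantiles is taken from \cite{Kit}, where an upper bound is obtained from operator norms. We need a finer bound, and in both directions.

\subsection{Displacement of quantiles}

For a finite measure $\xi$, $x\ne0$ and $w>0$, let
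\[
\Theta_\xi(x,w)=\int\frac{|xt|}{|x-t|+w}\,d\xi(t).
\]
In this subsection, $\lambda$ is a measure on $\RR\setminus\{0\}$ with $0<\lambda(\RR)\le1/128$. The function $w\mapsto\Theta_\lambda(x,w)$ is positive, continuous and decreasing. So there is a unique $w_\lambda(x)>0$ with
\[
w_\lambda(x)=8\,\Theta_\lambda(x,w_\lambda(x)),
\]
and $w_\lambda(x)\le W$ whenever $8\Theta_\lambda(x,W)\le W$.

\begin{lemma}\label{lem:w}
For $x,x'\ne0$, one has $w_\lambda(x)\le|x|/4$ and $w_\lambda(x')\le w_\lambda(x)+|x-x'|$. Moreover, $w_\lambda(x)=o(|x|)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$, the ratio $|t|/(|x-t|+\varepsilon|x|)$ is at most $1/\varepsilon$, and it tends to $0$ as $|x|\to\infty$. Taking $\varepsilon=1/4$ gives the first claim, and dominated convergence gives the last. Put $w=w_\lambda(x)$ and $W=w+|x-x'|$. Then $|x'-t|+W\ge|x-t|+w$. Since $w\le|x|$, we get $8\Theta_\lambda(x',W)\le w|x'|/|x|\le W$.
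\end{proof}

\begin{proposition}\label{prop:tails}
For $r>0$ and $w=w_\lambda(r)$,
\[
\Pi_\lambda((r+2w,\infty))\le\lambda((r,\infty))\le\lambda([r,\infty))\le\Pi_\lambda((r-2w,\infty)).
\]
\end{proposition}

\begin{proof}
Form $\lambda_+$ by moving the mass of $\lambda$ in $(r,r+2w)$ to the point $r+2w$. Form $\lambda_-$ by moving the mass in $(r-2w,r)$ to $r-2w$. Put $y_\pm=r\pm w$.

Fix a sign, write $y=y_\pm$, and let $t'$ be the new position of $t$. Then $|y-t'|\ge w$ and $|y-t'|\ge|y-t|\ge|r-t|-w$. Together with $w\le r/4$, this gives
\[
|r-t|+w\le3|y-t'|,\qquad|t'|\le\tfrac32|t|,\qquad\frac{|t'|}{|y-t'|}\le1+\frac yw\le\frac{3r}{2w}.
\]
By the first two inequalities,
\[
\int\frac{|t'|}{|y-t'|}\,d\lambda(t)\le\frac9{2r}\Theta_\lambda(r,w)=\frac{9w}{16r}.
\]
The third inequality now yields $J_{\lambda_\pm}(y)\le27/32$. Since $y\le5r/4$, we also get $|H_{\lambda_\pm}(y)-y|<w$. Lemma~\ref{lem:sep} therefore gives
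\begin{align*}
\Pi_{\lambda_+}((r+2w,\infty))&\le\lambda_+((y_+,\infty))=\lambda((r,\infty)),\\
\Pi_{\lambda_-}((r-2w,\infty))&\ge\lambda_-((y_-,\infty))=\lambda([r,\infty)).
\end{align*}
Finally, $\Pi_{\lambda_-}\preceq\Pi_\lambda\preceq\Pi_{\lambda_+}$ by \eqref{eq:mono}.
\end{proof}

\begin{corollary}\label{cor:coupling}
The measures $\lambda$ and $\Pi_\lambda$ give the same mass to $(0,\infty)$, and the same mass to $(-\infty,0)$. There is a measure $\kappa$ on $\RR^2$ with marginals $\lambda$ and $\Pi_\lambda|_{\RR\setminus\{0\}}$ such that
\[
|s-t|\le2w_\lambda(t)\qquad\text{for $\kappa$-almost every }(t,s).
\]
Moreover, $w_\lambda(x)\le48\,\Theta_{\Pi_\lambda}(x,w_\lambda(x))$ for every $x\ne0$.
\end{corollary}

\begin{proof}
Letting $r\downarrow0$ in Proposition~\ref{prop:tails}, with $2w\le r/2$, shows that the masses of $(0,\infty)$ agree. Let $0<v<\lambda((0,\infty))$ and $r=Q_\lambda(v)$. The proposition gives $Q_{\Pi_\lambda}(v)\le r+2w_\lambda(r)$, and $Q_{\Pi_\lambda}(v')\ge r-2w_\lambda(r)$ for all $v'<v$. Hence $|Q_{\Pi_\lambda}(v)-r|\le2w_\lambda(r)$ whenever $Q_{\Pi_\lambda}$ is continuous at $v$. Define $\kappa$ on $(0,\infty)^2$ as the image of Lebesgue measure under $(Q_\lambda,Q_{\Pi_\lambda})$. The negative half-line is treated by reflection.

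By Lemma~\ref{lem:w}, $\kappa$-almost every pair satisfies $|t|\le2|s|$ and
\[
|x-s|+w_\lambda(x)\le|x-t|+2w_\lambda(t)+w_\lambda(x)\le3\bigl(|x-t|+w_\lambda(x)\bigr).
\]
Thus $\Theta_\lambda(x,w_\lambda(x))\le6\Theta_{\Pi_\lambda}(x,w_\lambda(x))$, which is the last claim.
\end{proof}

\subsection{Integrability under condition \texorpdfstring{($\Gamma$)}{(Gamma)}}

\begin{lemma}\label{lem:E}
Let $g$ be a weight.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $e_g(x,t)\le\min\{|x|,2|t|\}/\sqrt{g(t)}$. In particular, $E_g(x)\le1+|x|$.
\item For $w>0$, one has $\dfrac{|xt|}{|x-t|+w}\le g(t)\Bigl(E_g(x)+\dfrac{E_g(x)^2}w\Bigr)$.
\item If \eqref{G} holds, then for each $b\ge0$ there is $K_b$ such that $K_b^{-1}\le g(y)/g(x)\le K_b$ whenever $|y-x|\le cE_g(x)/2+b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use the first entry in \eqref{eq:Eg} if $|x|\le2|t|$, and the second otherwise.

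(ii) We may assume $t\ne0$. One of the two entries in \eqref{eq:Eg} is at most $E_g(x)$. If it is the second, the claim is clear. If it is the first, note that the left side is at most $|x|+x^2/w$, because $|t|\le|x-t|+|x|$.

(iii) The function $x\mapsto e_g(x,t)$ is continuous and piecewise smooth. Where $|x-t|\le|t|/\sqrt{g(t)}$, it equals the first entry, whose slope has modulus at most $1$. Elsewhere its slope has modulus $t^2/(g(t)(x-t)^2)\le1$. Hence $E_g$ is $1$-Lipschitz. So $|y-x|\le cE_g(x)/2$ implies $|y-x|\le cE_g(y)$, which proves the case $b=0$. Since $E_g\ge1$, the general case follows by taking further steps of length at most $c$.
\end{proof}

\begin{lemma}\label{lem:wE}
Let $g$ be a weight and let $\lambda$ be a measure on $\RR\setminus\{0\}$ with $0<\lambda(\RR)\le1/128$. Suppose that $M_g(\lambda)$ or $M_g(\Pi_\lambda)$ is finite. Then for each $\varepsilon\in(0,1]$ there is $b$ such that $w_\lambda(x)\le\varepsilon E_g(x)+b$ for all $x\ne0$.
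\end{lemma}

\begin{proof}
Choose $\xi\in\{\lambda,\Pi_\lambda\}$ with $M_g(\xi)<\infty$. In either case $w=w_\lambda(x)$ satisfies $w\le48\Theta_\xi(x,w)$, by definition or by Corollary~\ref{cor:coupling}. Choose $L$ with $\int_{|t|>L}g\,d\xi\le\varepsilon^2/192$.

If $|x|\le2L$, then $w\le L/2$. Suppose that $|x|>2L$ and $w>\varepsilon E_g(x)$. The set $\{|t|\le L\}$ contributes at most $2L$ to $\Theta_\xi(x,w)$. On its complement the integrand is at most $2wg(t)/\varepsilon^2$, by Lemma~\ref{lem:E}(ii). Hence $w\le96L+w/2$, and $b=192L$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, sufficiency]
Assume \eqref{G} and let $\mu\in\ID$. Choose $R\ge1$ so that $\lambda=\nu|_{\{|t|>R\}}$ has mass at most $1/128$. By \eqref{eq:bounded} and Lemma~\ref{lem:E}(iii), $M_g(\mu)$ is finite exactly when $M_g(\Pi_\lambda)$ is. By local boundedness, $\int_{|t|>1}g\,d\nu$ is finite exactly when $M_g(\lambda)$ is. If $\lambda=0$, all these quantities are finite.

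Let $\lambda\ne0$, and suppose that one of $M_g(\lambda)$, $M_g(\Pi_\lambda)$ is finite. Apply Lemma~\ref{lem:wE} with $\varepsilon=c/4$. The coupling of Corollary~\ref{cor:coupling} then satisfies $|s-t|\le cE_g(t)/2+2b$ almost everywhere. By Lemma~\ref{lem:E}(iii), $g(s)/g(t)$ is bounded above and below almost everywhere, so the other moment is finite too.
\end{proof}

\subsection{One-sided tails}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $R$ and $\lambda$ as in the last proof, and $b$ as in \eqref{eq:bounded}. If $\lambda=0$, take $\delta=b$. Otherwise, Proposition~\ref{prop:tails} gives the inequalities for $r>R$ with $\delta(r)=2w_\lambda(r)+b$, which is $o(r)$ by Lemma~\ref{lem:w}.

Now let $g(x)=1+|x|^p$ with $0<p\le2$, and suppose $M_g(\mu)<\infty$. Then $M_g(\Pi_\lambda)<\infty$ by \eqref{eq:bounded}. Lemma~\ref{lem:E}(i) gives $E_g(r)\le1+2r^{1-p/2}$, and Lemma~\ref{lem:wE} gives the stated orders of $\delta$.
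\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
For each $\varepsilon>0$ and all large $r$, Theorem~\ref{thm:tail} gives $\overline\mu((1+\varepsilon)r)\le\overline\nu(r)$ and $\overline\nu((1+\varepsilon)r)\le\overline\mu(r)$. So both tails at $r$ lie between $T((1+\varepsilon)r)$ and $T(r/(1+\varepsilon))$, which proves (i). If the variance is finite, both lie between $T(r+B)$ and $T(r-B)$ for a fixed integer $B$, which proves (ii).
\end{proof}

\section{Necessity of condition \texorpdfstring{($\Gamma$)}{(Gamma)}}\label{sec:nec}

This section completes the proof of Theorem~\ref{thm:main} and proves Theorem~\ref{thm:radial}. We test \eqref{E} on L\'evy measures made of widely separated atoms.

\subsection{Isolated atoms}

Let $\lambda=\sum_up_u\delta_u$ be a purely atomic measure on $\RR\setminus\{0\}$ with $0<\lambda(\RR)\le10^{-4}$. For an atom $u$, put $\lambda^u=\lambda-p_u\delta_u$ and call $\rho_u=|u|\sqrt{p_u}$ its \emph{radius}. We say that $u$ is \emph{isolated} if
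\begin{equation}\label{eq:isolated}
\lambda^u((u-4\rho_u,u+4\rho_u))=0\qquad\text{and}\qquad J_{\lambda^u}(u)\le10^{-2}.
\end{equation}
Its \emph{center} is then
\[
\widehat u=u+\int\frac{tu}{u-t}\,d\lambda^u(t).
\]

\begin{lemma}\label{lem:atoms}
If all atoms of $\lambda$ are isolated, then $\Pi_\lambda=(1-\lambda(\RR))\delta_0+\sum_uf_u(s)\,ds$, where $\int f_u\,ds=p_u$ and
\[
\frac{p_u}{5\rho_u}\one_{[\widehat u-\rho_u,\widehat u+\rho_u]}\le f_u\le\frac{p_u}{\rho_u}\one_{[\widehat u-3\rho_u,\widehat u+3\rho_u]}.
\]
\end{lemma}

\begin{proof}
By reflection it suffices to describe $\Pi_\lambda$ on $(0,\infty)$. Fix an atom $u>0$, drop the subscript $u$ from $p_u,\rho_u$, and write $z=u+\rho\zeta$. If $|\Re\zeta|\le2$, then $|z-t|\ge|u-t|/2$ for $t\in\supp\lambda^u$. Hence $J_{\lambda^u}(z)\le0.04$, that is,
\begin{equation}\label{eq:J}
|\zeta|^{-2}\le J_\lambda(z)\le|\zeta|^{-2}+0.04.
\end{equation}
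Put $h(z)=H_{\lambda^u}(z)-z$. Then $H_\lambda(z)=z+pu+\rho^2/(z-u)+h(z)$, with $pu\le0.01\rho$ and $|h'|\le J_{\lambda^u}$. Therefore
\begin{equation}\label{eq:Jouk}
|H_\lambda(z)-\widehat u-\rho(\zeta+\zeta^{-1})|\le0.09\rho,\qquad0<|\zeta|\le2.
\end{equation}

Let $s_\pm=H_\lambda(u\pm2\rho)$ and $I_u=(s_-,s_+)$. By \eqref{eq:Jouk},
\[
[\widehat u-\rho,\widehat u+\rho]\subset I_u\subset[\widehat u-3\rho,\widehat u+3\rho].
\]
By \eqref{eq:J} and Lemma~\ref{lem:sep}, the restriction $\Pi_\lambda|_{I_u}$ is the image under $Q_{\Pi_\lambda}$ of Lebesgue measure on the interval from $\lambda((u,\infty))$ to $\lambda([u,\infty))$. As $u>0$ varies, these intervals partition $(0,\lambda((0,\infty)))$ up to a null set. By Corollary~\ref{cor:coupling}, the measures $\Pi_\lambda|_{I_u}$, of masses $p_u$, thus add up to $\Pi_\lambda|_{(0,\infty)}$.

Let $s\in I_u$ and $z=F(s)$. By Theorem~\ref{thm:conformal}, $z\in\partial\Omega$ and $|\Re\zeta|\le2$. Also $|\zeta|\ge1$, since $|\zeta|^{-2}\le J_\lambda<1$ on $\Omega$. If $\zeta$ is not real, then $J_\lambda(z)=1$, so $|\zeta|^{-2}\ge0.96$. In all cases $1\le|\zeta|\le2$, whence $H_\lambda(z)=s$ and $0.98u\le|z|\le1.02u$. By Stieltjes inversion, $\Pi_\lambda|_{I_u}$ has the density
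\[
f_u(s)=\frac{\Im z}{\pi|z|^2}=\frac p\rho\cdot\frac{u^2\Im\zeta}{\pi|z|^2}\le\frac p\rho.
\]
If $|s-\widehat u|\le\rho$, then $|\zeta+\zeta^{-1}|\le1.09$ by \eqref{eq:Jouk}. So $\zeta$ is not real, and taking real parts gives $1.96|\Re\zeta|\le1.09$. Hence $\Im\zeta\ge0.8$ and $f_u(s)\ge p/(5\rho)$.
\end{proof}

\subsection{General weights}

We first show that \eqref{E} controls $g$ across the radius of a single atom. Since $g$ is only measurable, we use convergence in measure, as in the proof of the uniform convergence theorem for slowly varying functions \cite[Section~1.2]{BGT}.

\begin{lemma}\label{lem:local}
Let the weight $g$ satisfy \eqref{E}. Suppose that $|x_n|\to\infty$, $p_n>0$, $p_ng(x_n)\to0$, and $|y_n-x_n|=O(1+|x_n|\sqrt{p_n})$. Then $p_ng(y_n)\to0$.
\end{lemma}

\begin{proof}
If not, we may pass to a subsequence with $\inf_np_ng(y_n)>0$. We have $p_n\to0$ and $y_n/x_n\to1$. Put $\rho_n=|y_n|\sqrt{p_n}$, choose $C$ with $|y_n-x_n|\le C(1+\rho_n)$, and let $A=2(C+5)$. Pass to a further subsequence along which $|x_n|$ and $|y_n|$ exceed $1$ and at least double at each step, $1/2\le y_n/x_n\le2$, and
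\begin{equation}\label{eq:sparse}
A^2\sum_np_n\le10^{-4},\qquad\sum_np_ng(x_n)<\infty,\qquad4A^2\sum_{k\ne n}p_k\min\{|y_k|,|y_n|\}\le1+\rho_n.
\end{equation}
To arrange the last condition, we may assume that $\rho_n$ is bounded or tends to infinity. The terms with $k>n$ contribute at most $1/2$ if $p_k$ decreases fast enough. If $\rho_n\to\infty$, the terms with $k<n$ contribute at most $\rho_n$ along a sparse subsequence. If $\rho_n$ is bounded, then $p_k|y_k|=\rho_k^2/|y_k|\to0$, and their contribution can be made at most $1/2$. All these conditions are inherited by subsequences.

Consider $\lambda=\sum A^2p_n\delta_{x_n}$ and $\lambda'=\sum p_n\delta_{y_n}$. Distinct atoms $u,t$ of either measure satisfy $|u-t|\ge\max\{|u|,|t|\}/2$. So all atoms are isolated, and \eqref{eq:sparse} gives
\[
|\widehat x_n-x_n|\le1+\rho_n,\qquad|\widehat y_n-y_n|\le1+\rho_n.
\]
Define
\[
\Phi_n(s)=\frac{p_n}{\rho_n}\int_{-4\rho_n}^{4\rho_n}g(y_n+s+v)\,dv.
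\]

Choose $|a_n|\le C+1$ with $|y_n-a_n-\widehat x_n|\le(C+1)\rho_n$. The radius of the atom $x_n$ lies between $(C+5)\rho_n$ and $2A\rho_n$. By Lemma~\ref{lem:atoms}, $f_{x_n}\ge Ap_n/(10\rho_n)\ge p_n/\rho_n$ within distance $4\rho_n$ of $y_n-a_n$. The law $\Pi_\lambda\boxplus\delta_s$ has L\'evy measure $\lambda$, so \eqref{E} gives
\[
\sum_n\Phi_n(s-a_n)\le M_g(\Pi_\lambda\boxplus\delta_s)<\infty\qquad\text{for every }s\in\RR.
\]
Thus $\Phi_n(\,\cdot-a_n)\to0$ in measure on bounded intervals. Since $(a_n)$ is bounded, the same is true of $\Phi_n$.

Pass to a last subsequence for which $\{s\in[-2,2]:\Phi_n(s)>2^{-n}\}$ has measure at most $2^{-n}$, and form $\lambda'$ from this subsequence. Choose $|b_n|\le1$ with $|\widehat y_n-y_n-b_n|\le\rho_n$. By the Borel--Cantelli lemma, $\sum\Phi_n(s+b_n)<\infty$ for some $s\in[-1,1]$. Lemma~\ref{lem:atoms} gives
\[
M_g(\Pi_{\lambda'}\boxplus\delta_s)\le g(s)+\sum_n\Phi_n(s+b_n)<\infty.
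\]
Since $M_g(\lambda')=\infty$, this contradicts \eqref{E}.
\end{proof}

To reach the full scale $E_g$, we use a second atom to move the center of the first.

\begin{proof}[Proof of Theorem~\ref{thm:main}, necessity]
Suppose that \eqref{E} holds and \eqref{G} fails. Choose $x_n,y_n$ with
\[
d_n:=|y_n-x_n|\le E_g(x_n)/n,\qquad g(y_n)>ng(x_n).
\]
Local boundedness and Lemma~\ref{lem:E}(i) imply $|x_n|\to\infty$ and $y_n/x_n\to1$. Put $p_n=1/g(y_n)$, so that $p_ng(x_n)\to0$ and $p_ng(y_n)=1$.

\emph{Step 1: comparison of scales.} Lemma~\ref{lem:local}, applied to subsequences, shows that
\begin{equation}\label{eq:s1}
1+|x_n|\sqrt{p_n}=o(d_n).
\end{equation}
In particular $E_g(x_n)\to\infty$, and we can choose $t_n$ with $d_n=o(e_g(x_n,t_n))$. By \eqref{eq:Eg} and Lemma~\ref{lem:E}(i),
\begin{equation}\label{eq:s2}
\frac{d_n^2}{x_n^2}\,g(t_n)\to0,\qquad\frac{d_n|x_n-t_n|}{|x_nt_n|}\,g(t_n)\to0,\qquad d_n=o(|t_n|).
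\end{equation}
We claim that also
\begin{equation}\label{eq:s3}
d_n=o(|x_n-t_n|).
\end{equation}
Otherwise $|y_n-t_n|=O(d_n)$ and $t_n/x_n\to1$ along a subsequence. Lemma~\ref{lem:local} then applies at the points $t_n$ with the masses $d_n^2/x_n^2$, and gives $d_n^2g(y_n)/x_n^2\to0$. This contradicts \eqref{eq:s1}.

\emph{Step 2: a pair of atoms.} Pass to a subsequence on which $(y_n-x_n)(x_n-t_n)/(x_nt_n)$ has constant sign. Let $(u_n,u_n')=(x_n,y_n)$ if this sign is positive, and $(u_n,u_n')=(y_n,x_n)$ otherwise. For a fixed $m\in\RR$, define $q_n=q_n(m)$ by
\begin{equation}\label{eq:q}
u_n+m+q_n\frac{t_nu_n}{u_n-t_n}=u_n'.
\end{equation}
Since $d_n\to\infty$, $y_n/x_n\to1$ and $(y_n-t_n)/(x_n-t_n)\to1$, our choice of sign gives
\[
q_n\sim\frac{d_n|x_n-t_n|}{|x_nt_n|}.
\]
In particular $q_n>0$ for large $n$, and $q_ng(t_n)\to0$. Using \eqref{eq:s1}--\eqref{eq:s3} and $|t_n|\le|u_n-t_n|+|u_n|$, we find
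\begin{equation}\label{eq:s4}
\frac{q_nt_n^2+p_nu_n^2}{(u_n-t_n)^2}\to0,\qquad\frac{p_n|u_nt_n|}{|u_n-t_n|}\le p_n|u_n|+\frac{p_nu_n^2}{|u_n-t_n|}=o(d_n).
\end{equation}
Since $|t_n|\,|x_n-t_n|/|x_n|\ge\frac12\min\{|t_n|,|x_n-t_n|\}$, we also have
\begin{equation}\label{eq:s5}
d_n=o(|t_n|\sqrt{q_n}).
\end{equation}
Finally, Lemma~\ref{lem:local} shows that, for fixed $m$,
\[
\varepsilon_n:=p_n\sup_{|z-x_n|\le1+3|u_n|\sqrt{p_n}}g(z)+q_n\sup_{|z-t_n|\le4|t_n|\sqrt{q_n}}g(z)\longrightarrow0.
\]

\emph{Step 3: construction of the L\'evy measure.} Start from $\lambda_0=0$. Given the finitely supported measure $\lambda_{k-1}$, put $m=\int t\,d\lambda_{k-1}$ and
\[
\lambda_k=\lambda_{k-1}+p_n\delta_{u_n}+q_n(m)\delta_{t_n},
\]
where $n=n_k>n_{k-1}$ is large. We require $|u_n|,|t_n|>k$, $p_n+q_n\le10^{-4}2^{-k}$ and $\varepsilon_n\le2^{-k}$. We also require that every atom of $\lambda_k$ be isolated, with strict inequality in \eqref{eq:isolated}, and that the centers computed in $\lambda_k$ satisfy
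\begin{equation}\label{eq:centers}
|\widehat u_j-u_j'|<1,\qquad|\widehat t_j-t_j|<|t_j|\sqrt{q_j},\qquad j\in\{n_1,\dots,n_k\}.
\end{equation}

All this holds for large $n$. Indeed, the new atoms go to infinity and their masses go to zero. So they change the integrals attached to the finitely many old atoms by $o(1)$, and the strict inequalities for those atoms persist. For a new atom, the old atoms lie more than four radii away, and they contribute $o(1)$ to the integral in \eqref{eq:isolated} and $m+o(1)$ to the center. The first limit in \eqref{eq:s4} now shows that both new atoms are isolated. By \eqref{eq:q}, $\widehat u_n=u_n'+o(1)$. By \eqref{eq:s4} and \eqref{eq:s5}, $\widehat t_n-t_n=m+o(d_n)=o(|t_n|\sqrt{q_n})$.

Let $\lambda$ be the increasing limit of the $\lambda_k$. By dominated convergence, its atoms are isolated and satisfy \eqref{eq:centers} with weak inequalities.

\emph{Step 4: the contradiction.} From now on $n$ runs through the indices $n_k$.

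Suppose that $(u_n,u_n')=(y_n,x_n)$. Then $M_g(\lambda)\ge\sum p_ng(y_n)=\infty$. But Lemma~\ref{lem:atoms} and \eqref{eq:centers} give $M_g(\Pi_\lambda)\le g(0)+\sum\varepsilon_n<\infty$, contrary to \eqref{E}.

Suppose that $(u_n,u_n')=(x_n,y_n)$. Then $M_g(\lambda)\le\sum\varepsilon_n<\infty$, so $M_g(\Pi_\lambda)<\infty$ by \eqref{E}. By Lemma~\ref{lem:atoms}, there are points $z_n$ with
\[
|z_n-y_n|\le1+3|x_n|\sqrt{p_n},\qquad p_ng(z_n)\le\int gf_{x_n}\,ds\longrightarrow0.
\]
Since $z_n/x_n\to1$, Lemma~\ref{lem:local} applied at $z_n$ gives $p_ng(y_n)\to0$. This contradicts $p_ng(y_n)=1$.
\end{proof}

\subsection{Radially increasing weights}

Two free projections already produce a displacement of the size appearing in \eqref{eq:Eg}.

\begin{lemma}\label{lem:proj}
Let $P,Q$ be free projections with traces $0<p\le q$. Let $0<t\le r$ and $\ell=\min\{r\sqrt q,\ qrt/(r-t)\}$. Then $\mu_{rP+tQ}([r+\ell/4,\infty))\ge p/8$.
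\end{lemma}

\begin{proof}
Let $\theta$ be a random variable with the law of $PQP$ in the algebra compressed by $P$. Freeness gives $\mathbb E\theta=q$ and $\mathbb E\theta^2=q^2+pq(1-q)\le2q^2$. By the Paley--Zygmund inequality, $\theta\ge q/2$ with probability at least $1/8$.

In the two-projection decomposition \cite{Halmos}, the block of $rP+tQ$ over $\theta\in(0,1)$ is a $2\times2$ matrix with trace $r+t$ and determinant $rt(1-\theta)$, and $P$ has rank one in this block. The larger eigenvalue is $r+s$, where $s>0$ solves
\[
s(s+r-t)=rt\theta.
\]
The same formula holds on $P\wedge Q$, where $\theta=1$ and $s=t$. It thus suffices to show that $\theta\ge q/2$ implies $s\ge\ell/4$.

We have $\ell(r-t)\le qrt$. We also have $\ell^2\le2qrt$: use $\ell\le r\sqrt q$ if $t\ge r/2$, and $\ell\le2qt$ otherwise. Hence $(\ell/4)(\ell/4+r-t)\le3qrt/8<rt\theta$.
\end{proof}

For radially increasing $g$, the function $E_g$ is even. For $r>0$ one has $e_g(r,t)\le e_g(r,|t|)$, and $e_g(r,t)\le e_g(r,r)$ if $t>r$. Consequently,
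\begin{equation}\label{eq:radialE}
E_g(r)=1+\sup_{0<t\le r}e_g(r,t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii).

(ii)$\Rightarrow$(iii). We use an estimate for $\MP_s$ of the kind found in \cite[Lemma~3.1]{Kit}. For $0<s\le1$, its density $\sqrt{4s-(x-1-s)^2}/(2\pi x)$ is at least $\sqrt s/8$ on $[1,1+\sqrt s]$, so $\MP_s([1,\infty))\ge s/8$. The left side increases with $s$ and equals $1$ for $s\ge4$. Therefore $\MP_{32q}([1,\infty))\ge q$ for $0\le q\le1$.

Let $\alpha$ be a probability measure on $[0,\infty)$, $r>0$ and $q=\alpha([r,\infty))$. By \eqref{eq:mono}, $\Pi_{32q\delta_r}\preceq\Pi_{32\alpha}$, so $\Pi_{32\alpha}([r,\infty))\ge q$. Thus $\alpha\preceq\Pi_{32\alpha}$.

Now let $X,Y$ be free with finite $g$-moments, and let $\alpha,\beta$ be the laws of $|X|,|Y|$. Then $\alpha\boxplus\beta\preceq\Pi_{32(\alpha+\beta)}$. Both laws live on $[0,\infty)$, and the second has a finite $g$-moment by (ii). Inequality \eqref{eq:abs} gives $\tau(g(X+Y))<\infty$.

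(iii)$\Rightarrow$(i). Suppose that \eqref{G} fails. Then there are $r_n\to\infty$ with
\[
g\bigl(r_n+4^{-n-1}E_g(r_n)\bigr)\ge4^ng(r_n).
\]
Discard the finitely many indices with $r_n=0$. By \eqref{eq:radialE}, choose $0<t_n\le r_n$ with $E_g(r_n)\le2+e_g(r_n,t_n)$. Put $p_n=2^{-n}/g(r_n)$ and $q_n=2^{-n}/g(t_n)\ge p_n$. Complete $\sum p_n\delta_{r_n}$ and $\sum q_n\delta_{t_n}$ to probability measures $\alpha$ and $\beta$ by adding mass at $0$. Both have finite $g$-moments.

For each $n$, the law $\alpha\boxplus\beta\boxplus\delta_1$ dominates that of $1+r_nP+t_nQ$, where $P,Q$ are free projections of traces $p_n,q_n$. In Lemma~\ref{lem:proj} we have $\ell\ge2^{-n}e_g(r_n,t_n)$, so $1+\ell/4\ge4^{-n-1}E_g(r_n)$. It follows that
\[
M_g(\alpha\boxplus\beta\boxplus\delta_1)\ge\frac{p_n}8\,4^ng(r_n)=2^{n-3}
\]
for all large $n$. This contradicts (iii), applied twice.

The last assertion follows because free submultiplicativity implies (iii).
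\end{proof}

\section{Submultiplicative and freely submultiplicative weights}\label{sec:ex}

To verify free submultiplicativity in our first example, we need a tail bound whose error term is a product of moments.

\begin{lemma}\label{lem:product}
If $A,B\ge0$ are free with finite second moments and $r,s>0$, then
\[
d_{A+B}(r+s)\le d_A(r)+d_B(r)+\frac{4\tau(A^2)\tau(B^2)}{r^2s^2}.
\]
\end{lemma}

\begin{proof}
Let $A'=\min\{A,r\}$, $B'=\min\{B,r\}$ and $S=A'+B'$. Since $d_{A-A'}(0)=d_A(r)$, and likewise for $B$,
\[
d_{A+B}(r+s)\le d_A(r)+d_B(r)+d_S(r+s).
\]
From $A'^2+B'^2\le rS$ we get $S^2-rS\le A'B'+B'A'$. Moreover, $x>r+s$ implies $x^2-rx>rs$. Monotonicity of laws and Chebyshev's inequality give
\[
d_S(r+s)\le\frac{\|A'B'+B'A'\|_2^2}{r^2s^2}\le\frac{4\tau(A'^2B'^2)}{r^2s^2}.
\]
By freeness, $\tau(A'^2B'^2)=\tau(A'^2)\tau(B'^2)\le\tau(A^2)\tau(B^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
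(i) Define
\[
g(x)=1+x^2+h(|x|),\qquad h=\sum_{n\ge1}\sum_{k=1}^n2^kr_n^2\,\one_{(r_n+k2^n,\infty)},
\]
where the numbers $r_n\ge1$ are chosen recursively so that
\[
r_n\ge2r_{n-1},\qquad g(r_n)\le2r_n^2,\qquad D_g(r_n)>n2^n.
\]
This is possible because $g(x)\le x^2+C_n$ on $[0,r_n]$, with $C_n$ depending only on $r_1,\dots,r_{n-1}$, and $\int_0^\infty x\,dx/(x^2+C_n)=\infty$. Then $g(r_n+D_g(r_n))\ge2^nr_n^2\ge2^{n-1}g(r_n)$, so \eqref{Delta} fails.

Let $A,B\ge0$ be free, with $a=\tau(g(A))$ and $b=\tau(g(B))$ finite. Apply Lemma~\ref{lem:product} to each term of $h$, with $r=r_n+(k-1)2^n$ and $s=2^n$. For $x\ge0$,
\[
\sum_{n\ge1}\sum_{k=1}^n2^kr_n^2\,\one_{\{x>r_n+(k-1)2^n\}}\le2h(x)+2\sum_{r_n<x}r_n^2\le3g(x).
\]
Hence
\[
\tau(h(A+B))\le3(a+b)+4ab\sum_{n\ge1}2^{n+1}4^{-n}=3(a+b)+8ab.
\]
Also $\tau(1+(A+B)^2)\le2(a+b)$. Since $a,b\ge1$, we obtain $\tau(g(A+B))\le18ab$. By \eqref{eq:abs}, $g$ is freely submultiplicative with constant $36$.

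(ii) By Lemma~\ref{lem:E}(i), $E_g$ is bounded, say by $L$. For $|y-x|\le L$, submultiplicativity gives $g(y)\le Kg(x)\sup_{[-L,L]}g$.

(iii) Now let $r_n=2^{2^n}$ and $S_n=\{r_n+r_k:1\le k\le n\}$ for $n\ge1$. Let $N(r)$ be the number of points of $\bigcup_nS_n$ in $[0,r]$, and put
\[
g(x)=(1+|x|)^\beta\,2^{N(|x|)}.
\]
An interval of length at most $r_j$ contains at most $j^2$ points of $S_1\cup\dots\cup S_j$. It meets at most one $S_n$ with $n>j$, and contains at most $j$ points of that set. Therefore $N(x+y)-N(x)\le2j^2$ for $x\ge0$ and $0\le y\le r_j$. Taking the least such $j$, we get, for every $\varepsilon>0$,
\[
2^{N(x+y)-N(x)}\le C_\varepsilon(1+y)^\varepsilon,\qquad x,y\ge0.
\]
With $x=0$, this shows that $g$ has the stated growth. With $\varepsilon=\beta$ and $0\le y\le x$, it gives $g(x+y)\le2^\beta C_\beta\,g(x)g(y)$. Since $g$ is radially increasing, it is submultiplicative.

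On the other hand, $E_g(r_n)\ge r_n/\sqrt{g(r_n)}\to\infty$ because $\beta<2$, while $g(r_n+r_k)\ge2^kg(r_n)$ for $k\le n$. Given $c$ and $K$, choose $k$ with $2^k>K$, and then $n\ge k$ with $cE_g(r_n)\ge r_k$. This shows that \eqref{G} fails.
\end{proof}

\begin{remark}
For radially increasing $g$, one has $D_g(r)^2\ge t^2/(2g(t))$ for $0<t\le r$. Lemma~\ref{lem:E}(i) and \eqref{eq:radialE} give $E_g(r)\le1+2\sqrt2\,D_g(r)$. So \eqref{Delta} implies \eqref{G} directly, and Theorems~\ref{thm:main} and~\ref{thm:radial} contain \cite[Theorems~1.1 and~1.2]{Kit}. By Theorem~\ref{thm:examples}(i), condition \eqref{G} is strictly weaker than \eqref{Delta} even among radially increasing weights.
\end{remark}

\begin{remark}\label{rem:onesided}
Since $E_g(x)\le1+|x|$, the weight $1+\max\{x,0\}^p$ satisfies \eqref{G} with $c=1/2$ for every $p>0$. The submultiplicative weight $g(x)=1+e^x$ does not satisfy \eqref{G}, because $E_g(x)\ge e_g(x,-x)\ge x/4$ for $x>0$.

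For this second weight, the implication $\Leftarrow$ in \eqref{E} still holds. Indeed, deleting the jumps below $-1$ increases the law by \eqref{eq:mono}, and Theorem~\ref{thm:main} for the weight $e^{|x|}$ applies to the new law. So it is the other implication that fails: there is $\mu\in\ID$ with $\int e^x\,d\mu<\infty$ and $\int_{t>1}e^t\,d\nu=\infty$.
\end{remark}

\end{document}
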